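\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Large $N_c$ Cancellations in Baryon Axial Currents\\
at Recoil Order and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the one-loop corrections to the baryon axial currents through
${\cal O}(p^3)$ in operator form, for any number of colors and including
baryon mass splittings and all second order vertices. We find that recoil
multiplies the static loop function by a linear factor. Octet and decuplet
contributions therefore cancel at ${\cal O}(p^3)$ just as they do at
${\cal O}(p^2)$, and the recoil correction is ${\cal O}(1/N_c)$, two powers
below the earlier estimate. Only two ${\cal O}(p^3)$ terms remain comparable
to the tree level current as $N_c\to\infty$: a two-meson contact term and, in
strangeness-changing decays, a mass splitting term which we give in closed
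form. For $g_A$, the first surviving correction fixed by the lowest order
couplings arises at two loops. Its relative size is
$(3g_A^2m_\pi^4/128\pi^2F_\pi^4)\ln(\mu/m_\pi)$.

\medskip\noindent
PACS Indices: 12.39.Fe, 11.15.Pg, 13.30.Ce
\end{abstract}
\maketitle

\section{Introduction}

The size of the chiral corrections to the baryon axial currents has been
debated since the first one-loop calculations \cite{bsw,jm1}. If the tree
level couplings $D$ and $F$ are counted as ${\cal O}(p^0)$, the leading
logarithms appear at ${\cal O}(p^2)$. They are large when only octet baryons
propagate in the loop, and much smaller once the decuplet is added
\cite{jm2}. The $1/N_c$ expansion explains why. The current is
${\cal O}(N_c)$ and individual graphs are ${\cal O}(N_c^2)$, but their sum is
a double commutator of order $N_c^0$ \cite{dm,djm}. The cancellation persists
when the decuplet-octet splitting $\delta$ is retained \cite{fhjm}, and it
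extends to two-loop ladder graphs \cite{keaton}. These results and their
refinements \cite{fm,cg,fg} treat the baryon in the loop as static.

Zhu, Sacco and Ramsey-Musolf \cite{zsr}, extending Ref.~\cite{zpr}, computed
the recoil corrections at ${\cal O}(p^3)$. They counted them as
${\cal O}(N_c)$ and concluded that octet and decuplet terms do not cancel at
this order. Covariant calculations have since been carried out at $N_c=3$.
Ledwig {\it et al.} \cite{ledwig} observed cancellations numerically, and
Sauerwein {\it et al.} \cite{slt} included contact terms and on-shell masses.
Without the $\Delta$, the nucleon coupling $g_A$ is known to two loops
\cite{km,bggm,epps}. It is also known that graphs of leading order in $N_c$
are generated by a classical meson field \cite{manohar,dorey}. To our
knowledge, however, the $N_c$ dependence of the recoil terms has not been
derived, and the corrections which escape the cancellation have not been
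worked out.

In this paper we address both questions. We show that the recoil corrections
are built from the same spin-flavor operators as the static ones and are
${\cal O}(1/N_c)$. We recover the loop functions of Ref.~\cite{zsr}, and we
find the cancellation in the tables of that work. We then isolate the
${\cal O}(p^3)$ terms which do survive at large $N_c$. Finally, we compute the
coefficient of $m_\pi^4\ln m_\pi$ in $g_A$ at large $N_c$. It contains no new
constant, and $\Delta$ intermediate states enhance it.

\section{Axial Currents}

It is convenient to treat the baryon as a particle of mass $M$ and momentum
$p_i$ whose internal states fill the ground state multiplets. On these states
act the spin $J^i$, the flavor generators $T^a$, the residual mass $\Delta$
with eigenvalues $E_n$, and the tree level axial current $X^{ia}$. At $N_c=3$,
$X^{ia}$ contains $D$, $F$ and the decuplet couplings ${\cal C}$ and
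${\cal H}$. These are arbitrary in this section. With
$\phi=\pi^a\lambda^a/2F_\pi$ and an axial source $a_\mu$, the chiral fields are
\begin{align}
A_\mu&=a_\mu-\partial_\mu\phi-\tfrac12[\phi,[\phi,a_\mu]]
+\tfrac16[\phi,[\phi,\partial_\mu\phi]]+\cdots,\nonumber\\
V_\mu&=-i[\phi,a_\mu]+{\cal O}(\phi\,\partial\phi). \label{fields}
\end{align}
Through second order, with $\Pi_i=p_i-V_i^aT^a$,
\begin{equation}
H=\Delta-V_0^aT^a-A_i^aX^{ia}+\frac{\Pi^2}{2M}
-\frac{1}{2M}\{\Pi_i,A_0^aX^{ia}\}
-\frac12A_i^aA_j^bP^{ia,jb}+\cdots . \label{ham}
\end{equation}
Lorentz invariance fixes the two $1/M$ terms \cite{lm}, since a baryon of
velocity $v_i$ couples to $A_i+v_iA_0$. We call their effects recoil
corrections. The Hermitian operator $P^{ia,jb}=P^{jb,ia}$ is the axial
polarizability, a set of independent low-energy constants.

We consider baryons $B$, $B'$ of equal spin, at rest, in the isospin limit.
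For these matrix elements Eq.~(\ref{ham}) is complete. All ground state baryons
have the same parity, which excludes $A_0A_i$, $\nabla_iA_j$, $\nabla_0A_0$ and
the pseudoscalar density. The terms $A_0A_0$ and the scalar density give only
mass shifts at this order. The field strengths of a uniform source are
proportional to $E_{B'}-E_B={\cal O}(p^2)$ and give only counterterms. There
remains $\nabla_iA_0^aY^{ia}$, which equals $\nabla_0A_i^aY^{ia}$ up to a field
strength. The rotation $\exp(iA_i^aY^{ia})$ removes it, at the cost of shifting
$X$ by a term $[\Delta,Y]$ and $P$ by a term $[X,Y]$. This redundancy was found
for the $\pi N\Delta$ vertex by Long and Lensky \cite{ll}.

The current $J_5^{kc}=-\partial H/\partial a_k^c$ is
\begin{equation}
J_5^{kc}=X^{kc}-\tfrac12\phi^a\phi^b[T^a,[T^b,X^{kc}]]
+\frac{f^{bce}T^e}{2M}\{p_k,\phi^b\}-P^{kc,jb}\partial_j\phi^b+\cdots,
\label{current}
\end{equation}
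where we omit a $\phi\dot\phi$ term whose tadpole vanishes. A baryon at rest
emits a meson $b$ of momentum $k$ and energy $\omega$ with amplitude
$-ik_j(1+\omega/2M)X^{jb}/F_\pi$. The last two terms of Eq.~(\ref{current})
reabsorb it with amplitude $-ik_j\tilde P^{kc,jb}/F_\pi$, where
\begin{equation}
\tilde P^{kc,jb}=P^{kc,jb}+\frac{i}{2M}\,\delta^{kj}f^{cbe}T^e .
\label{ptilde}
\end{equation}

We close each energy integral on the meson pole and write
$\langle h\rangle=\int d^dk\,h/[(2\pi)^d\,2\omega]$ with $d\to3$. The symbol
$\doteq$ denotes equality up to polynomials in squared meson masses and
mass splittings, which the counterterms absorb. The static loop function is
\begin{equation}
S_b(x)=\frac{1}{dF_\pi^2}\Big\langle\frac{k^2}{\omega+x}\Big\rangle
\doteq\frac{1}{\Lambda_\chi^2}\Big[x\big(m_b^2-\tfrac23x^2\big)
\ln\frac{\mu^2}{m_b^2}
+\tfrac43(m_b^2-x^2)^{3/2}\arccos\frac{x}{m_b}\Big], \label{static}
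\end{equation}
with $\Lambda_\chi=4\pi F_\pi$. To first order in $1/M$ it is replaced by
\begin{equation}
K_b(x)=\frac{1}{dF_\pi^2}\Big\langle
\frac{k^2(1+\omega/M)}{\omega+k^2/2M+x}\Big\rangle
=S_b(x)+\frac{1}{dF_\pi^2M}\Big\langle\frac{k^2\omega}{\omega+x}
-\frac{k^4}{2(\omega+x)^2}\Big\rangle .
\end{equation}
The measure is proportional to $k^{d-2}d\omega$, so an integration by parts
gives $\langle k^4/(\omega+x)^2\rangle=(d+2)\langle k^2\omega/(\omega+x)\rangle$.
Using $\omega/(\omega+x)=1-x/(\omega+x)$, we obtain
\begin{equation}
K_b(x)\doteq\Big(1+\frac{3x}{2M}\Big)S_b(x)+{\rm const}. \label{key}
\end{equation}
The constant drops out of the current.

Partial fractions reduce the vertex graph to a difference quotient of $K_b$.
Together with wave function renormalization it gives
\begin{align}
{\cal R}[K]_{B'B}&=\tfrac12(z_{B'}+z_B)X^{kc}_{B'B}
-\sum_{n,n'}X^{jb}_{B'n}X^{kc}_{nn'}X^{jb}_{n'B}\,
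\frac{K(x')-K(x)}{x'-x},\label{R}\\
z_B&=\sum_n X^{jb}_{Bn}X^{jb}_{nB}\,K'(E_n-E_B),\nonumber
\end{align}
where $x'=E_n-E_{B'}$ and $x=E_{n'}-E_B$. Spin, isospin and strangeness label
the states uniquely, so there is no mixing. The seagull graphs give
\begin{equation}
{\cal S}_{B'B}=\sum_n\Big[\tilde P^{kc,jb}_{B'n}S_b(E_n-E_B)X^{jb}_{nB}
+X^{jb}_{B'n}S_b(E_n-E_{B'})(\tilde P^{kc,jb\,\dagger})_{nB}\Big].
\label{seagull}
\end{equation}
Adding the tadpole, we have the full one-loop correction through
${\cal O}(p^3)$,
\begin{equation}
\delta J_5^{kc}\doteq\sum_b\Big\{{\cal R}[K_b]+{\cal S}
+\tfrac12\ell_b[T^b,[T^b,X^{kc}]]\Big\}. \label{full}
\end{equation}
Here and below we use
\begin{equation}
\ell_b=\frac{m_b^2}{\Lambda_\chi^2}\ln\frac{\mu^2}{m_b^2},\qquad
r_b=\frac{\pi m_b^3}{M\Lambda_\chi^2}.
\end{equation}
The SU(3)-breaking part of $\Delta$ is needed only to first order, and only in
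the static part of ${\cal R}$.

For degenerate baryons, $S_b(0)=\frac23Mr_b$ and $K_b'(0)\doteq\ell_b+r_b$.
Then Eq.~(\ref{full}) becomes
\begin{align}
\delta J_5^{kc}\doteq\sum_b\Big\{&\tfrac12(\ell_b+r_b)[X^{jb},[X^{jb},X^{kc}]]
+\big(\tfrac12\ell_b+\tfrac13r_b\big)[T^b,[T^b,X^{kc}]]\nonumber\\
&+\tfrac23Mr_b\{P^{kc,jb},X^{jb}\}\Big\}. \label{degen}
\end{align}

As a check, take two flavors and nucleons only. Then
$X^{ia}=g\sigma^i\tau^a/2$ and, in the usual notation,
$P^{ia,jb}=-2c_3\delta^{ij}\delta^{ab}
-(c_4+1/4M)\epsilon^{ijk}\epsilon^{abc}\sigma^k\tau^c$.
Equation (\ref{degen}) yields
\begin{equation}
\frac{\delta g_A}{g}=(1+2g^2)\ell_\pi
+\frac{m_\pi^3}{24\pi F_\pi^2M}\,(3+3g^2-4Mc_3+8Mc_4),
\end{equation}
which is the result of Kambor and Moj\v{z}i\v{s} \cite{km}.

We can also recover Ref.~\cite{zsr}. A Rarita-Schwinger field couples to
$A_i+v_iA_0$ with $v_i$ the decuplet velocity, whereas Eq.~(\ref{ham}) uses the
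mean velocity of the two baryons. The difference is an operator of the
redundant type $\nabla_iA_0Y^i$. It changes the octet-decuplet emission factor
from $1+\omega/2M$ to $1+\omega/M$. For a loop with $\nu=0,1,2$ such meson
vertices, the steps leading to Eq.~(\ref{key}) give
\begin{equation}
K_b^{(\nu)}(x)=\Big(1+\frac{(3-\nu)x}{2M}\Big)S_b(x). \label{nu}
\end{equation}
The loop functions of Ref.~\cite{zsr} are then reproduced, including their
dependence on $\delta$:
\begin{align}
I_a&\doteq K^{(0)\prime}(0), &
I_e&\doteq2{\cal C}^2K^{(2)\prime}(\delta),\nonumber\\
I_f&\doteq\tfrac{20}{27}{\cal H}{\cal C}^2K^{(2)\prime}(\delta), &
I_g&\doteq-\tfrac23{\cal C}^2\,\frac{K^{(1)}(\delta)-K^{(1)}(0)}{\delta}.
\end{align}
The Dirac equation also induces an octet polarizability
\begin{equation}
P_D^{ia,jb}=-\frac{1}{2M}\,\epsilon^{ijk}f^{abe}\sigma^kT^e , \label{dirac}
\end{equation}
which is the $1/4M$ accompanying $c_4$ above. Since
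$\epsilon^{kjl}\sigma^j\sigma^l=2i\sigma^k$, it contributes
$\frac23r_b[T^b,[T^b,X^{kc}]]$ to Eq.~(\ref{degen}). This raises the
coefficient $\frac13r_b$ to $r_b$, the seagull term of Ref.~\cite{zsr}.

\section{$N_c$ counting}

We use the standard rules \cite{djm}. The meson masses and the external spin
are held fixed, and $F_\pi^2\sim M\sim N_c$. Each of $X$ and $P$ is $N_c$ times
a polynomial in $J^i/N_c$, $T^a/N_c$ and $G^{ia}/N_c$, where
$G^{ia}=q^\dagger\sigma^i\lambda^aq/4$. The commutator of two such operators is
again at most ${\cal O}(N_c)$. At leading order
\begin{equation}
X^{ia}=2DG^{ia},\qquad \Delta=\frac{h}{N_c}J^2+\delta_sN_s, \label{lead}
\end{equation}
where $N_s$ counts strange quarks and $\delta_s={\cal O}(p^2)$. At $N_c=3$ this
means $F=2D/3$, ${\cal C}=-2D$, ${\cal H}=-3D$ and $h=\delta$.

We first set $\delta_s=0$. Expand $S_b(x)=\sum_ns_nx^n$ and let
$R_n={\cal R}[x^n]$, summed over the mesons $b$ of one isospin multiplet.
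Because ${\cal R}$ is linear, Eq.~(\ref{key}) gives
\begin{equation}
{\cal R}[K_b]=\sum_{n\ge1}\Big(s_n+\frac{3}{2M}\,s_{n-1}\Big)R_n .
\label{series}
\end{equation}
Thus recoil introduces no operator which is absent from the static loop. The
$R_n$ are those of Ref.~\cite{fhjm}. Since $X^{jb}X^{jb}$ commutes with
$\Delta$, Eq.~(\ref{R}) gives
\begin{equation}
R_1=\tfrac12[X^{jb},[X^{jb},X^{kc}]],\qquad
R_2=\{X^{jb},[[\Delta,X^{jb}],X^{kc}]\}. \label{R12}
\end{equation}
The double commutator $R_1$ is ${\cal O}(N_c)$. For $n\ge3$, $R_n$ contains
three factors of $X$ and $n-1$ splittings of order $1/N_c$, so it is
${\cal O}(N_c^{4-n})$.

For $R_2$ we need
$Z^{kc}=\{G^{jb},[G^{kc},[J^2,G^{jb}]]\}$. We insert
$[J^2,G^{jb}]=i\epsilon^{ljn}\{J^l,G^{nb}\}$ to get
\begin{equation}
[G^{kc},[J^2,G^{jb}]]=\delta^{jk}\{G^{nc},G^{nb}\}-\{G^{jc},G^{kb}\}
+i\epsilon^{ljn}\{J^l,[G^{kc},G^{nb}]\}.
\end{equation}
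The identity $\{A,\{B,C\}\}-\{C,\{B,A\}\}=[[A,C],B]$ then gives, for each $b$,
\begin{equation}
Z^{kc}=[[G^{kb},G^{nb}],G^{nc}]
+i\epsilon^{ljn}\{G^{jb},\{J^l,[G^{kc},G^{nb}]\}\}. \label{Z}
\end{equation}
This is at most ${\cal O}(N_c^2)$, so $R_2={\cal O}(N_c)$. Corrections of order
$N_c^0$ to $X$ change $R_2$ by at most ${\cal O}(N_c)$.

Every $R_n$ is therefore at most ${\cal O}(N_c)$, while $s_n\sim1/N_c$. The
remaining recoil term is the connection part of Eq.~(\ref{ptilde}). At
$\Delta=0$ it gives $\frac13r_b[T^b,[T^b,X^{kc}]]={\cal O}(1/N_c)$. The
splittings change it by at most $N_c^2\,[S_b(x)-S_b(0)]/M$, which is of the same
order. We conclude that
\begin{equation}
\delta J_5^{kc}\big|_{\rm recoil}={\cal O}(1/N_c). \label{main}
\end{equation}
The ${\cal O}(N_c)$ and ${\cal O}(N_c^0)$ terms of the individual graphs both
cancel.

The absence of an ${\cal O}(N_c)$ term does not depend on our choice of vertex.
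Between spin-1/2 states, the Rarita-Schwinger coupling adds
$(\omega/6M)[J^2,X^{jb}]$ to the factor $(1+\omega/2M)X^{jb}$ at emission, and
its adjoint at absorption. At $\Delta=0$ this changes the current by
$\frac19(2D)^3r_bZ^{kc}$, which is at most ${\cal O}(N_c^0)$ by Eq.~(\ref{Z}).

One can see the cancellation directly in the tables of Ref.~\cite{zsr}. In the
limit (\ref{lead}) with $\delta=0$, their pion loops with $\nu=0,1,2$
contribute to $\delta g_A/g$ with coefficients $\frac{50}{9}D^2$,
$-\frac{64}{9}D^2$ and $\frac{32}{9}D^2$. By Eq.~(\ref{nu}), each is multiplied
by $\ell_\pi+(1-\nu/3)r_\pi$. The sum is
\begin{equation}
D^2\big(\tfrac{50}{9}-\tfrac{64}{9}+\tfrac{32}{9}\big)\ell_\pi
+D^2\big(\tfrac{50}{9}-\tfrac{128}{27}+\tfrac{32}{27}\big)r_\pi
=2D^2(\ell_\pi+r_\pi).
\end{equation}
The decuplet reduces the recoil term and the logarithm by exactly the same
factor.

We now turn to the ${\cal O}(p^3)$ terms which survive. We take
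$N_s={\cal O}(1)$, so that $X^{jb}$ is of order $N_c$, $\sqrt{N_c}$ and $1$ for
$b=\pi$, $K$ and $\eta$ respectively. We compare each correction with the tree
level isovector or $\Delta S=1$ current. An operator which changes strangeness
contains a factor of order $\sqrt{N_c}$ in place of one of order $N_c$, so the
bounds above also hold as relative bounds.

The first survivor is the last term of Eq.~(\ref{degen}). It is an
anticommutator and is of relative order $N_c^0$. For example,
$P^{ia,jb}=P_0\delta^{ij}\delta^{ab}$ with $P_0\sim N_c$ rescales $X^{kc}$ by
$1+4\pi P_0m_c^3/3\Lambda_\chi^2$, whichever baryons run in the loop.

The second comes from $\delta_s$, which was omitted in Ref.~\cite{zsr}. It
enters only kaon loops, through $s_2R_2$ with $s_2=-\pi m_K/\Lambda_\chi^2$.
Additional hyperfine insertions cost further powers of $1/N_c$. Let
$Q^j_\alpha=q_\alpha^\dagger\sigma^js$ with $\alpha=u,d$. Then
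Eq.~(\ref{R12}) gives
\begin{equation}
R_2=\tfrac12\delta_sD^2\Big(\{Q^j_\alpha,[Q^{j\dagger}_\alpha,X^{kc}]\}
-\{Q^{j\dagger}_\alpha,[Q^j_\alpha,X^{kc}]\}\Big).
\end{equation}
For the isovector current this is ${\cal O}(N_c)$, so the correction is of
relative order $1/N_c$. The $s\to u$ current, however, is itself a $Q$ and
commutes with all the $Q$'s. In that case $R_2=\delta_s[W,X^{kc}]$, where
\begin{equation}
W=\tfrac12D^2\{Q^j_\alpha,Q^{j\dagger}_\alpha\}
=\tfrac12D^2\big[3N_c+3N_s+3N_s(N_c-N_s)-4J_l\cdot J_s\big].
\label{W}
\end{equation}
Here $J_l$ and $J_s$ are the light and strange quark spins, and we have used
$\sigma^j_{ab}\sigma^j_{cd}=2\delta_{ad}\delta_{bc}-\delta_{ab}\delta_{cd}$.
The relative correction to the decay $B\to B'$ is
\begin{equation}
\frac{\delta g_{B'B}}{g_{B'B}}
=\frac{\pi m_K\delta_s}{\Lambda_\chi^2}\,(W_B-W_{B'})
\;\xrightarrow{N_c\to\infty}\;
\frac{3N_cD^2\,m_K\delta_s}{32\pi F_\pi^2}. \label{strange}
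\end{equation}
This term is implicit in the general one-loop expressions of
Refs.~\cite{fg,slt}. Equation (\ref{strange}) shows that it has a finite,
channel-independent limit.

No other mass term of first order in $m_s$ survives. The only candidate is
$J\cdot J_s/N_c$ in a pion loop, since the others carry two powers of $1/N_c$
or involve smaller couplings. There
$[J\cdot J_s,X^{jb}]=i\epsilon^{ljn}J_s^lX^{nb}$. The leading term of $R_2$ is
then proportional to $\epsilon^{ljn}\{X^{jb},X^{nb}\}$, which vanishes.

\section{$N_c$ counting at two loops}

For $g_A$, the only survivor so far involves the independent constant $P$. We
now look for the first one fixed by $X$, $F_\pi$ and $M$. We take two flavors
and degenerate baryons, and write $m=m_\pi$. The isospin $T^a$ is now of order
one.

At ${\cal O}(p^4)$, one-loop graphs with two powers of $1/M$ are at most
$N_c^3/F_\pi^2M^2\sim N_c^0$. Two-loop graphs carry $1/F_\pi^4$, so they need at
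least three factors of $X$ to reach ${\cal O}(N_c)$. Four pion lines end on the
baryon if there is no purely mesonic vertex. Three do so if the current couples
to three pions, and at most two otherwise. A two-pion vertex on the baryon has
no spatial derivative, so parity forbids joining it to a one-pion vertex. This
leaves three classes:
\begin{enumerate}
\item[(i)] Ladder graphs with four one-pion vertices. Keaton \cite{keaton}
showed that, after mass and wave function renormalization, their sum is a
combination of quadruple commutators of $X$ divided by $F_\pi^4$. It is
${\cal O}(1/N_c)$.
\item[(ii)] One-loop graphs with a tadpole on a vertex or on the pion line.
These are multiples of $R_1/F_\pi^4$, also ${\cal O}(1/N_c)$.
\item[(iii)] The graph in which the current emits three pions, each absorbed at
a one-pion vertex.
\end{enumerate}

The current in class (iii) follows from Eq.~(\ref{fields}) and the meson energy
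density $\frac12F_\pi^2A_i^aA_i^a$:
\begin{equation}
J_5^{kc}=-\tfrac23F_\pi^2\int d^3r\,
\big(\phi^b\phi^b\partial_k\phi^c-\phi^c\phi^b\partial_k\phi^b\big).
\label{three}
\end{equation}
The pion propagators are even in time. Hence each time ordering $ABC$ of the
three $X$'s has the same weight as $CBA$. The combination $\frac12(ABC+CBA)$
differs from the fully symmetrized product, which we denote by ${\rm Sym}$, only
by double commutators. These contribute at ${\cal O}(1/N_c)$. For the
symmetrized product the step functions add up to one, and each time integral
produces the static field
\begin{equation}
\phi^a=-X^{ia}\hat r_i\,w(r),\qquad
w(r)=\frac{(1+mr)e^{-mr}}{4\pi F_\pi^2r^2}.
\end{equation}
This is the classical field of Refs.~\cite{manohar,dorey}. In
$\partial_k\phi^a$, the terms proportional to $\hat r_k\phi^a$ cancel in
Eq.~(\ref{three}), leaving $-X^{ka}w/r$. The angular integral then gives
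\begin{align}
\delta J_5^{kc}&=\frac{2\,\Omega^{kc}}{9(4\pi F_\pi^2)^2}
\int\frac{dr}{r^5}\,(1+mr)^3e^{-3mr},\label{radial}\\
\Omega^{kc}&={\rm Sym}\big(X^{jb}X^{jb}X^{kc}-X^{jc}X^{jb}X^{kb}\big).\nonumber
\end{align}
Now $(1+y)^3e^{-3y}=1-\frac32y^2+y^3+\frac38y^4+\cdots$. The first three terms
give power divergences, which renormalize $X$, the $m^2$ counterterm and $P$.
The fourth gives $\frac38m^4\ln(\mu/3m)$, up to a constant times $m^4$.

To evaluate $\Omega$ we use
\begin{equation}
{\rm Sym}(ABC)=\tfrac14\{A,\{B,C\}\}
-\tfrac1{12}\big([B,[C,A]]+[C,[B,A]]\big).
\end{equation}
The isoscalar $\{G^{jb},G^{kb}\}$ cannot change $I=J$. On a nucleon it therefore
equals $\frac23\delta^{jk}G^2$, where
$G^2=G^{jb}G^{jb}=\frac3{16}[(N_c+2)^2-6]$ \cite{djm}. The double commutators
are one-body operators, so they give $cG^{kc}$ with $c$ independent of $N_c$.
Between nucleons, then, $\Omega^{kc}=4D^2(\frac23G^2+c)X^{kc}$. At $N_c=1$,
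where $G^{ia}=\sigma^i\tau^a/4$, averaging over the six orderings gives
$\frac23G^2+c=(\frac{19}{3}-1)/16$. Hence $c=-\frac1{24}$. In terms of the tree
level coupling $g=D(N_c+2)/3$,
\begin{equation}
\frac{\delta g_A}{g}\doteq6\pi^2g^2\Big[1-\frac{19}{3(N_c+2)^2}\Big]
\frac{m^4}{\Lambda_\chi^4}\ln\frac{\mu}{3m}. \label{twoloop}
\end{equation}

The second term in the bracket is formally no larger than terms we have dropped,
but it allows a check. At $N_c=1$ there is no $\Delta$, and Eq.~(\ref{twoloop})
gives
$\delta g_A=-\frac{16\pi^2}{9}g^3(m/\Lambda_\chi)^4[\ln(m/\mu)+\ln3]$.
The full two-loop result without the $\Delta$ \cite{bggm}, as given in Eqs.~(13)
and (14) of Ref.~\cite{epps}, contains $\frac19(13-16\pi^2)g^3\ln(m/\mu)$ and
$-\frac{48}{27}\pi^2g^3\ln3$ in the same units. Both $\pi^2$ terms agree with
ours.

Higher order vertices do not alter the leading logarithm. In a one-loop graph,
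a single baryon operator gives at most ${\cal O}(N_c^0)$. So do two operators
accompanied by $1/M$. Three static operators combine into double commutators,
once the redundant vertex $Y$ has been removed. There remains the anticommutator
of two static operators. It multiplies a pion propagator at zero frequency, a
three-dimensional integral which yields only odd powers of $m$. We thus obtain,
for degenerate baryons at leading order in $N_c$,
\begin{equation}
g_A=g\Big[1+b_2m^2+b_3m^3
+\frac{3g^2m^4}{128\pi^2F_\pi^4}\ln\frac{\mu}{m}+{\cal O}(m^4)\Big].
\label{let}
\end{equation}
Here $b_2$ is a counterterm and $b_3$ is fixed by $P$. The coefficient of the
logarithm is ${\cal O}(N_c^0)$, so this graph is an exception to the rule that
each loop costs a power of $1/N_c$.

\section{Numerical Analysis}

We illustrate the formulas without performing a new fit. In the limit
(\ref{lead}) with $\Delta=0$, both double commutators in Eq.~(\ref{degen}) are
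one-body operators. With $t^a=\lambda^a/2$,
\begin{equation}
[X^{jb},[X^{jb},X^{kc}]]=D^3\,q^\dagger\sigma^k
\big(3\{t^bt^b,t^c\}+2t^bt^ct^b\big)q .
\end{equation}
Recoil thus multiplies all isovector couplings by one factor, and all
$\Delta S=1$ couplings by another. The coefficients are listed in
Table~\ref{tab1}.

We take $D=0.39$ and $M=0.94$~GeV from Table VII of Ref.~\cite{zsr}, together
with $F_\pi=93$~MeV and $m_{\pi,K,\eta}=138,496,548$~MeV. Then
$r_{\pi,K,\eta}=0.006,\,0.299,\,0.403$. Table~\ref{tab2} shows the resulting
corrections. Their sum is close to the ${\cal O}(p^3)$ terms of
Ref.~\cite{zsr}, although that fit has $\delta\ne0$ and $F/D\ne2/3$. The vertex
and wave function graphs, to which the missing cancellation was attributed, give
only 9\% and 13\%. More than half of the total comes from Eq.~(\ref{dirac}),
which is one part of the undetermined operator $P$.

At $N_c=3$, Eq.~(\ref{W}) gives $W/D^2=\frac92,\,9,\,11,\,\frac{25}{2}$ for
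$N$, $\Lambda$, $\Sigma$, $\Xi$. With $\delta_s=0.19$~GeV, Eq.~(\ref{strange})
gives $0.15$, $0.21$, $0.12$ and $0.05$ for $\Lambda\to p$, $\Sigma\to n$,
$\Xi\to\Lambda$ and $\Xi\to\Sigma$. These are comparable to the recoil loops.

Little of this is visible in decay data. Following Ref.~\cite{jenkins}, we write
\begin{equation}
r_b\,\delta^{ab}=r_1\delta^{ab}+r_8d^{ab8}
+\big(r_\eta-\tfrac43r_K+\tfrac13r_\pi\big)\delta^{a8}\delta^{b8}.
\end{equation}
At fixed quark masses, the first two terms have the flavor structure of the
symmetric couplings and the ${\cal O}(p^2)$ counterterms, for any $P$. So does
the $\delta_s$ term, which is proportional to the octet tensor $f^{ab8}$. The
last coefficient is only $0.007$, or $0.05$ if $m_\eta$ is taken from the
Gell-Mann--Okubo relation.

Finally, the bracket in Eq.~(\ref{twoloop}) is $8/27$ without the $\Delta$ and
$56/75$ at $N_c=3$. At fixed $g$, a degenerate $\Delta$ therefore enhances this
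term by a factor of $2.5$. For $g=1.27$ the coefficient of the logarithm is
$0.014$ at the physical pion mass and $0.31$ at $m=300$~MeV. These values are
only indicative, since $\delta$ is not small compared with either mass.

\section{Discussion}

It was argued in Ref.~\cite{zsr} that nothing forces a cancellation at
${\cal O}(p^3)$, because the loops of that order are finite and have no
counterterm to match. Equation (\ref{series}) supplies the missing constraint.
The finite recoil terms multiply the same operators as the divergent static
terms, so they inherit the same cancellations. For baryons of fixed strangeness,
the ${\cal O}(p^3)$ corrections which survive at large $N_c$ are the axial
polarizability term and Eq.~(\ref{strange}). In the two-flavor $g_A$, the
cancellation among lowest order couplings first fails one order later, as shown
in Eq.~(\ref{let}).

These results do not establish that the SU(3) expansion converges. At $N_c=3$
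the connection term alone reaches 25\% in strangeness-changing decays, and the
full ${\cal O}(p^3)$ correction cannot be evaluated without $P$. Nor do they
permit an extraction of $\Delta s$ from hyperon decays, since the octet charge
involves a counterterm which those decays do not measure \cite{ledwig}. They do
identify the input that is needed. The operator $P$ enters $p$-wave meson-baryon
scattering, and Eq.~(\ref{full}) converts it into the ${\cal O}(p^3)$ axial
currents. The $N_c$ dependence of Eqs.~(\ref{strange}) and (\ref{let}) could be
tested in lattice calculations with more than three colors.

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|c|}\hline
Operator & Current & $\pi$ loop & kaon loop & $\eta$ loop\\ \hline
$[X^{jb},[X^{jb},X^{kc}]]/2D^2$ & isovector & $2$ & $3/2$ & $1/3$\\
 & $\Delta S=1$ & $9/8$ & $9/4$ & $11/24$\\ \hline
$[T^b,[T^b,X^{kc}]]$ & isovector & $2$ & $1$ & $0$\\
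 & $\Delta S=1$ & $3/4$ & $3/2$ & $3/4$\\ \hline
\end{tabular}
\caption{\label{tab1} The double commutators of Eq.~(\ref{degen}) for $X=2DG$,
in units of $X^{kc}$. The entries are independent of $N_c$.}
\end{table}

\begin{table}[ht]
\begin{tabular}{|l|c|c|}\hline
 & isovector & $\Delta S=1$\\ \hline
Recoil: vertex and wave function & $0.09$ & $0.13$\\
Recoil: connection & $0.10$ & $0.25$\\
Dirac part of $P$, Eq.~(\ref{dirac}) & $0.21$ & $0.50$\\ \hline
Sum (before rounding) & $0.40$ & $0.89$\\ \hline
Table VII of Ref.~\cite{zsr} & $0.38$--$0.41$ & $0.76$--$0.91$\\ \hline
\end{tabular}
\caption{\label{tab2} Ratios of ${\cal O}(p^3)$ terms to the tree level
couplings, from Eq.~(\ref{degen}) with $X=2DG$.}
\end{table}

\end{document}
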